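\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs,fullpage}

\newcommand{\FPT}{{\sf FPT}}
\newcommand{\Wone}{{\sf W[1]}}
\newcommand{\Sub}{\mbox{\sc Sub}}
\newcommand{\Col}{\mbox{\sc ColSub}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\plog}{\operatorname{polylog}}
\newtheorem{open}{Open Problem}

\begin{document}
\title{Subgraph Isomorphism for Monotone Pattern Classes:\\ The Treewidth Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
For a graph class ${\cal P}$, the problem $\Sub({\cal P})$ asks whether a pattern $H\in{\cal P}$ is a subgraph of a host graph~$G$, with $|V(H)|$ as the parameter. It is fixed-parameter tractable if ${\cal P}$ has bounded treewidth, and Grohe conjectured in 2007 that it is \Wone-hard otherwise. We prove this conjecture for every monotone class, that is, every class closed under taking subgraphs. More generally, if both patterns and hosts come from monotone classes, then the problem is fixed-parameter tractable if the patterns have bounded treewidth or the hosts are nowhere dense, and \Wone-hard otherwise. We also prove the conjecture for hereditary classes that have bounded degree, exclude a minor, exclude an induced star or are finitely defined. Finally, we show unconditionally that every graph of treewidth~$k$ has a subgraph whose detection requires bounded-depth circuits of size $N^{k/\plog k}$ on $N$-vertex hosts. Our approach comes from the framework of Johnson et al.\ for forbidden subgraphs, in which hardness is carried by subdivisions of subcubic graphs. We move this idea from hosts to patterns and make it work when the lengths of the subdivided edges cannot be chosen.

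\keywords{subgraph isomorphism; complexity dichotomy; treewidth; edge subdivision}
\end{abstract}

\section{Introduction}\label{s-intro}

Many algorithmic questions ask whether a small graph, the {\it pattern}, occurs in a large graph, the {\it host}. Finding a path, a cycle, a clique or a biclique of a given size are all of this kind. Instead of treating such questions one at a time, we would like a single criterion that tells us which patterns are easy to find. For graph classes ${\cal P}$ and ${\cal G}$, we therefore consider the following problem.

\medskip
\noindent
\begin{tabular}{ll}
\multicolumn{2}{l}{$\Sub({\cal P},{\cal G})$}\\
{\it Instance:} & a graph $H\in{\cal P}$ and a graph $G\in{\cal G}$.\\
{\it Parameter:} & $|V(H)|$.\\
{\it Question:} & does $G$ contain $H$ as a (not necessarily induced) subgraph?
\end{tabular}

\medskip
\noindent
We write $\Sub({\cal P})$ if ${\cal G}$ is the class of all graphs. As usual, we assume throughout that ${\cal P}$ is decidable. The main source of tractability is the following result.

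\begin{theorem}[\cite{AYZ95,PV90}]\label{t-ayz}
If ${\cal P}$ has bounded treewidth, then $\Sub({\cal P})$ is fixed-parameter tractable.
\end{theorem}

A converse is known for the {\it colourful} version, in which each vertex of the pattern has its own set of candidates in the host. For a graph $B$ with vertices $v_1,\ldots,v_m$, an instance of $\Col(B)$ consists of a set $[n]=\{1,\ldots,n\}$ and a relation $R_{ij}\subseteq[n]^2$ for each edge $v_iv_j$ with $i<j$. A {\it solution} is a function $\sigma:V(B)\to[n]$ with $(\sigma(v_i),\sigma(v_j))\in R_{ij}$ for each such edge.

\begin{theorem}[\cite{Gr07,GSS01}, see also~\cite{Ma10}]\label{t-col}
Let ${\cal B}$ be a recursively enumerable graph class of unbounded treewidth. Given $B\in{\cal B}$ and an instance of $\Col(B)$, it is \Wone-hard, with parameter $|V(B)|$, to decide if there is a solution.
\end{theorem}

\noindent
Grohe conjectured that the colours are not needed.

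\begin{conjecture}[\cite{Gr07}]\label{c-grohe}
If ${\cal P}$ has unbounded treewidth, then $\Sub({\cal P})$ is \Wone-hard.
\end{conjecture}

The difficulty is that an uncoloured pattern may fold: a copy of it can use many candidates for one vertex and none for another. This cannot happen if the pattern is a {\it core}, that is, has no homomorphism to a proper subgraph. Hence Conjecture~\ref{c-grohe} holds for classes of cores~\cite{Gr07}; see~\cite{Wa26} for a recent application to random patterns. However, every bipartite pattern folds onto an edge, and here even single classes have been difficult. Lin~\cite{Li18} proved hardness for bicliques, which had been a long-standing open case. Chen, Grohe and Lin~\cite{CGL17} gave a sufficient condition for hardness and verified it for the class of grids and the class of walls. Their work is the closest to ours.

More is known for neighbouring questions. Jansen and Marx~\cite{JM15} determined the hereditary pattern classes for which the problem is solvable in randomized polynomial time. Curticapean and Marx~\cite{CM14} classified exact counting of subgraphs, and Bressan et al.~\cite{BGMR23} studied exact counting when the hosts are also restricted to a monotone class. These results do not give \Wone-hardness of the decision problem.

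Conjecture~\ref{c-grohe} holds for minor-closed classes, as by~\cite{RS86} such a class contains all grids if it has unbounded treewidth. It is natural to look next at {\it monotone} classes, which are only closed under taking subgraphs. A monotone class of unbounded treewidth contains some subdivision of every wall. It need not contain large walls themselves, nor any large biclique or core.

\subsection{Our Results}

We settle Conjecture~\ref{c-grohe} for all monotone classes. In fact, we allow the hosts to be restricted as well.

\begin{theorem}\label{t-main}
Let ${\cal P}$ and ${\cal G}$ be monotone graph classes. Then $\Sub({\cal P},{\cal G})$ is fixed-parameter tractable if ${\cal P}$ has bounded treewidth or ${\cal G}$ is nowhere dense, and \Wone-hard otherwise.
\end{theorem}

\noindent
The tractable cases are known~\cite{AYZ95,GKS17,PV90}; our contribution is the hardness of all others.

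Our starting point is the framework of Johnson et al.~\cite{JMOPPSV}. They consider problems that are (C1)~easy for bounded treewidth, (C2)~hard for subcubic graphs, and (C3)~still hard after subdividing all edges of these graphs. They show that, on a class defined by finitely many forbidden subgraphs, such a problem is easy if the class has bounded treewidth and hard otherwise. Their framework does not cover subgraph isomorphism, whose unparameterized version violates~C1. We apply their idea to the {\it pattern} of the parameterized problem, where Theorem~\ref{t-ayz} plays the role of~C1.

The work lies in~C3. With finitely many forbidden subgraphs, we may subdivide all edges equally often. In an arbitrary monotone class the lengths are imposed on us, and a long path of the pattern may run along several short paths of the host. We use the freedom to pass to a subgraph. We keep one shortest subdivided edge as an {\it anchor} and make all others much longer. In the host that we construct, the anchor has only one kind of image. From there, each subdivided edge forces the image of the next, so the pattern cannot fold.

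\medskip
\noindent
{\bf Impact.} The construction has two further consequences. First, it also works with induced subgraphs, and so it reaches many hereditary classes.

\begin{theorem}\label{t-her}
Let ${\cal P}$ be a hereditary class of unbounded treewidth. Then $\Sub({\cal P})$ is \Wone-hard in each of the following cases:
\begin{itemize}
\item[(i)] every planar graph is an induced minor of some graph in ${\cal P}$;
\item[(ii)] ${\cal P}$ has bounded maximum degree;
\item[(iii)] the graphs in ${\cal P}$ exclude some fixed graph as a minor;
\item[(iv)] the graphs in ${\cal P}$ exclude some fixed star as an induced subgraph;
\item[(v)] ${\cal P}$ is defined by finitely many forbidden induced subgraphs.
\end{itemize}
\end{theorem}

Second, it loses only a polylogarithmic factor in the treewidth. Let $C(H)$ be the infimum of all~$\alpha$ such that $H$ can be detected in $N$-vertex hosts by bounded-depth (${\sf AC}^0$) circuits of size $O(N^\alpha)$. Li, Razborov and Rossman~\cite{LRR17} showed that the colourful analogue of $C(H)$ equals the treewidth up to a logarithmic factor. We obtain an uncoloured counterpart, which needs no complexity assumption.

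\begin{theorem}\label{t-ac}
There is a constant $c$ such that every graph $F$ of sufficiently large treewidth $k$ satisfies
\[
\frac{k}{(\log k)^c}\;\leq\;\max\{C(H)\mid H \mbox{ is a subgraph of } F\}\;\leq\; k+1.
\]
\end{theorem}

\noindent
Table~\ref{t-table} places our results among the earlier ones. We do not prove Conjecture~\ref{c-grohe} for arbitrary classes, or for all hereditary classes.

\begin{table}[tb]
\centering
\setlength{\tabcolsep}{8pt}
\begin{tabular}{lll}
\toprule
{\bf patterns (of unbounded treewidth)} & {\bf hosts} & {\bf \Wone-hardness}\\
\midrule
any class of cores & all graphs & \cite{Gr07}\\
all bicliques & all graphs & \cite{Li18}\\
all grids; all walls; any minor-closed class & all graphs & \cite{CGL17}\\
any monotone class & monotone, somewhere dense & Theorem~\ref{t-main}\\
hereditary, bounded degree or minor-free & all graphs & Theorem~\ref{t-her}\\
hereditary, star-free or finitely defined & all graphs & Theorem~\ref{t-her}\\
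\bottomrule
\end{tabular}
\vspace*{2mm}
\caption{Some cases in which Conjecture~\ref{c-grohe} holds.}\label{t-table}
\end{table}

\subsection{Organization}

Section~\ref{s-pre} contains terminology and two known structural results. We prove Theorem~\ref{t-main} in Section~\ref{s-main}, and we apply the same lemmas to hereditary classes in Section~\ref{s-her} and to circuits in Section~\ref{s-ac}. Section~\ref{s-lim} explains where the method stops, and Section~\ref{s-con} lists some open problems.

\section{Preliminaries}\label{s-pre}

Graphs are finite and simple. A graph is {\it subcubic} if all degrees are at most~$3$ and {\it cubic} if all degrees equal~$3$. The {\it length} $|T|$ of a path $T$ is its number of edges. A {\it subdivision} of $G$ is obtained by replacing edges by internally disjoint paths. If all these paths have length $r+1$, we get the {\it $r$-subdivision} $G^{(r)}$. An {\it embedding} of $H$ in $G$ is an injective function $V(H)\to V(G)$ that maps edges to edges.

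A class is {\it hereditary} if it is closed under taking induced subgraphs. A graph $A$ is an {\it induced minor} of $F$ if $F$ has disjoint non-empty connected vertex sets $X_w$, $w\in V(A)$, called {\it branch sets}, such that for distinct $u,w$ there is an edge between $X_u$ and $X_w$ if and only if $uw\in E(A)$.

A monotone class ${\cal G}$ is {\it somewhere dense} if, for some $r\geq 0$, it contains $G^{(r)}$ for every graph $G$. Otherwise it is {\it nowhere dense}. For monotone classes this agrees with the usual definition~\cite{DKT13,NO11}. On a nowhere dense class, containment of $H$ can be tested in time $f(|V(H)|)\cdot|V(G)|^{O(1)}$~\cite{GKS17}. This is the sense in which Theorem~\ref{t-main} claims tractability; $f$ is computable if the class is effectively nowhere dense.

We denote the treewidth of $G$ by $\tw(G)$. Treewidth does not increase under taking minors, drops by at most~$1$ when a vertex is deleted, and is attained by a block of the graph. We write $\plog k$ for $(\log k)^c$, where $c$ is an absolute constant that may differ between occurrences. Statements that use this notation are made for sufficiently large~$k$.

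We need a theorem of Chekuri and Chuzhoy and a theorem of Thomassen. We state the latter in combination with the Excluded Grid Theorem~\cite{RS86}.

\begin{theorem}[\cite{CC15}]\label{t-cc}
Every graph of treewidth $k$ has a subcubic subgraph of treewidth at least $k/\plog k$.
\end{theorem}

\begin{theorem}[\cite{Th88}]\label{t-th}
Let $A$ be a planar subcubic graph and let $d\geq 1$. Every graph of sufficiently large treewidth contains, as a subgraph, a subdivision of $A$ in which each edge is replaced by a path of length divisible by~$d$.
\end{theorem}

\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

We first define the patterns that we will use and prove that they are hard to detect. We then find such patterns in every graph of large treewidth.

\subsection{Anchored Graphs}

A {\it node} is either a single vertex or a triangle. (Triangles are only needed for Theorem~\ref{t-her}.) Consider a graph $H$ that is built from disjoint nodes $v_0,\ldots,v_m$, where $m\geq 2$, by adding
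\begin{itemize}
\item {\it threads}: paths with new internal vertices between two distinct nodes, at most one for each pair; and
\item {\it pendant edges}: edges between a node and a new vertex of degree~$1$,
\end{itemize}
in such a way that every vertex of every node gets degree~$3$. Each node then has exactly three edges to the rest of the graph. A thread between $v_i$ and $v_j$ with $i<j$ {\it leaves} $v_i$ and {\it enters} $v_j$.

\begin{definition}
Such a graph $H$ is {\em anchored} if the following three conditions hold:
\begin{enumerate}
\item[{\bf A1.}] the only thread at $v_0$ is a thread $T_0$ to $v_1$, it has length $\ell\geq 4$, and every other thread has length at least $4\ell$;
\item[{\bf A2.}] every node other than $v_0$ is entered by some thread; and
\item[{\bf A3.}] threads that leave the same node have different lengths.
\end{enumerate}
The {\em base} of $H$ is the graph on $\{v_1,\ldots,v_m\}$ in which two nodes are adjacent if they are joined by a thread.
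\end{definition}

\noindent
The base is subcubic. By A1 and A2, at most two threads leave any node.

\subsection{The Reduction}

Let $H$ be anchored, with base $B$. For each thread $T\neq T_0$ we write $|T|=a_T+b_T$ with $b_T\in\{\ell+1,\ell+2\}$. Of the two options we choose one such that
\begin{equation}\label{e-avoid}
a_T\neq|T'| \quad\mbox{if $T'$ is another thread that leaves the same node as $T$.}
\end{equation}
As $a_T\geq 3\ell-2$ and $\ell\geq 4$, we have
\begin{equation}\label{e-order}
a_T>b_T>\ell.
\end{equation}
For $n\geq 1$, we construct a graph $G_n$ as follows, where $N_B[v]$ is the closed neighbourhood of $v$ in $B$.

\begin{itemize}
\item For each $j\geq 1$ and each function $f:N_B[v_j]\to[n]$, add a copy $(v_j,f)$ of the node $v_j$ and of its pendant edges.
\item To each copy of $v_1$, attach its own copy of $T_0$, of $v_0$ and of the two pendant edges of $v_0$.
\item For each thread $T\neq T_0$ and each $(s,t)\in[n]^2$, add a vertex $(T,s,t)$, called a {\it hub} for $T$.
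\item Let $T\neq T_0$ leave $v_i$ and enter $v_j$. Join each copy $(v_i,f)$ to the hub $(T,f(v_i),f(v_j))$ by a new path of length~$a_T$. Join each copy $(v_j,g)$ to the hub $(T,g(v_i),g(v_j))$ by a new path of length~$b_T$. Each path is attached to the vertex of the copy that corresponds to the end of $T$. We call these paths {\it $T$-segments}.
\end{itemize}

\noindent
The copies of $T_0$ are the {\it $T_0$-segments}. Each vertex of $H$ is copied at most $n^4$ times, so $|V(G_n)|\leq|V(H)|\cdot n^4$.

We call hubs and vertices of node copies {\it principal}. The following properties are immediate. Non-principal vertices have degree at most~$2$. A segment has principal ends and non-principal internal vertices. Every edge lies in a segment, lies in a node copy or is pendant. Each node copy has exactly three edges to the rest of $G_n$. Finally, every triangle of $G_n$ is a node copy.

The next lemma shows that $H$ cannot fold in $G_n$.

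\begin{lemma}\label{l-rigid}
Let $\psi$ be an embedding of $H$ in $G_n$. Then $\psi$ maps each node $v_j$ with $j\geq 1$ onto a copy of $v_j$, and each thread $T\neq T_0$ onto two $T$-segments that meet in a hub.
\end{lemma}

\begin{proof}
The vertices of the nodes of $H$ have degree~$3$, so they are mapped to principal vertices. Hence the image of a thread is a path with principal ends. Such a path has no pendant edge, and it contains every segment with which it shares an edge.

We first locate the anchor. The path $\psi(T_0)$ has length $\ell\geq 4$, so it does not lie in a node copy and must contain a segment. By~(\ref{e-order}), it is a $T_0$-segment. Deleting the internal vertices of this segment leaves the copy of $v_0$ in a component with at most five vertices. Deleting the internal vertices of $T_0$ from $H$ leaves $v_1$ in a larger component, as a thread of length at least $4\ell$ joins $v_1$ to $v_2$. Therefore, the end of $T_0$ in $v_1$ is mapped into a copy of~$v_1$.

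Say that a thread $T\neq T_0$ from $v_i$ to $v_j$ is {\it correct} if its image, traversed in this direction, runs from a copy of $v_i$ along a $T$-segment to a hub, and then along a $T$-segment to a copy of $v_j$. We prove by induction on $j\geq 1$ that $v_j$ is mapped onto a copy of $v_j$ and that every thread leaving $v_j$ is correct.

By A2, some thread enters $v_j$. Every such thread is $T_0$ or is correct by induction. So some vertex of $v_j$ is mapped into a copy $X$ of $v_j$. Then $v_j$ is mapped onto $X$: this is clear for a single vertex, and otherwise $X$ is the only triangle through that image. It follows that $\psi$ maps the three edges between $v_j$ and the rest of $H$ bijectively to the three edges between $X$ and the rest of $G_n$. A thread $T$ that enters $v_j$ uses the $T$-segment at $X$, and no thread uses a pendant edge.

Now let $T$ be a thread that leaves $v_j$. By the above, $\psi(T)$ starts along the $T'$-segment at $X$, for some thread $T'$ that leaves $v_j$. Its first principal vertex after the start is a hub for $T'$, reached after $a_{T'}$ edges. All edges at this hub belong to $T'$-segments. Hence, if the path continues, its next principal vertex is reached after
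\[
a_{T'}+b_{T'}=|T'| \qquad\mbox{or}\qquad 2a_{T'}>|T'|
\]
edges. The path does continue, since $|T|\neq a_{T'}$; this is clear if $T'=T$ and follows from~(\ref{e-avoid}) otherwise. We conclude that $|T|\geq|T'|$.

The map $T\mapsto T'$ is a permutation of the threads that leave $v_j$. It never increases the length, so by A3 it is the identity. Hence $\psi(T)$ reaches a hub for $T$ with exactly $b_T$ edges left. As $b_T<a_T$, these edges form a $T$-segment that ends in a copy of the node entered by $T$. So $T$ is correct. \qed
\end{proof}

\noindent
Given an instance $I$ of $\Col(B)$ over $[n]$, we obtain a graph $G_I$ from $G_n$ as follows. For each thread $T\neq T_0$ from $v_i$ to $v_j$ and each pair $(s,t)\notin R_{ij}$, delete all edges at the hub $(T,s,t)$.

\begin{lemma}\label{l-red}
The instance $I$ has a solution if and only if $G_I$ contains $H$ as a subgraph.
\end{lemma}

\begin{proof}
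First suppose that $\sigma$ is a solution. For each $j\geq 1$, take the copy of $v_j$ given by the restriction of $\sigma$ to $N_B[v_j]$. If $T\neq T_0$ is a thread from $v_i$ to $v_j$, then the chosen copies of $v_i$ and $v_j$ are both joined to the hub $(T,\sigma(v_i),\sigma(v_j))$, whose edges were not deleted. The chosen copies, with their segments and pendant edges and the attached copy of $v_0$ with its pendant edges, form a copy of $H$.

Now suppose that $H$ has an embedding in $G_I$, and thus in $G_n$. By Lemma~\ref{l-rigid}, each $v_j$ with $j\geq 1$ is mapped onto some copy $(v_j,f_j)$. Set $\sigma(v_j)=f_j(v_j)$. Let $T\neq T_0$ be a thread from $v_i$ to $v_j$. By Lemma~\ref{l-rigid}, its image contains a hub $(T,s,t)$ that is joined by segments to both $(v_i,f_i)$ and $(v_j,f_j)$. Hence $s=f_i(v_i)=\sigma(v_i)$ and $t=f_j(v_j)=\sigma(v_j)$. This hub is not isolated in $G_I$, so $(s,t)\in R_{ij}$. Thus $\sigma$ is a solution. \qed
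\end{proof}

\begin{lemma}\label{l-hard}
If ${\cal P}$ contains anchored graphs with bases of arbitrarily large treewidth, then $\Sub({\cal P})$ is \Wone-hard, even when restricted to anchored patterns.
\end{lemma}

\begin{proof}
The class ${\cal B}$ of bases of anchored graphs in ${\cal P}$ is recursively enumerable and has unbounded treewidth. Given $B\in{\cal B}$ and an instance $I$ of $\Col(B)$, we enumerate ${\cal P}$ until we find an anchored graph $H$ with base $B$. The time taken, and the size of $H$, are bounded by a computable function of $|V(B)|$. We then output $(H,G_I)$. By Lemma~\ref{l-red}, this is a parameterized reduction from the problem in Theorem~\ref{t-col}. \qed
\end{proof}

\subsection{Finding Anchored Subgraphs}

We first move the vertices of degree~$3$ apart. The idea of contracting balls and applying Theorem~\ref{t-cc} in a constant number of rounds is due to Korhonen~\cite{Ko23}, who used it to find induced subgraphs.

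\begin{lemma}\label{l-spread}
Every graph of treewidth $k$ contains, as a subgraph, a subdivision of a $2$-connected cubic graph of treewidth at least $k/\plog k$ in which each edge is replaced by a path of length at least~$9$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t-cc}, there is a subcubic subgraph $F_0$ of treewidth at least $k/\plog k$. Colour its vertices greedily with $q=3\cdot 2^{16}$ colours such that distinct vertices of the same colour are at distance more than~$16$. We define subgraphs $F_0\supseteq F_1\supseteq\cdots\supseteq F_q$.

Suppose that $F_{i-1}$ has been defined. For each of its vertices $v$ of colour $i$, let $N_v$ be the ball of radius~$8$ around $v$ in $F_{i-1}$. These balls are disjoint and connected, and each has at most $3\cdot 2^8$ vertices. Let $M$ be obtained from $F_{i-1}$ by contracting each ball to a vertex. Putting the balls back into the bags of a tree decomposition of $M$ shows that
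\[
\tw(F_{i-1})+1\leq 3\cdot 2^8\,(\tw(M)+1).
\]
Let $M'$ be a subcubic subgraph of $M$ given by Theorem~\ref{t-cc}. For each edge of $M'$, choose one edge of $F_{i-1}$ that represents it. In each ball that is a vertex of $M'$, choose a minimal non-empty subtree that contains the ends, in that ball, of the chosen edges. Let $F_i$ consist of these edges and trees and the uncontracted vertices of $M'$. Then $M'$ is a minor of $F_i$, so $\tw(F_i)\geq\tw(M')$. Moreover, each chosen tree is incident with at most three chosen edges. If we regard these as pendant edges, we get a tree with at most three leaves. Hence each ball $N_v$ contains at most one vertex that has degree~$3$ in $F_i$.

As $q$ is a constant, $k'=\tw(F_q)$ is at least $k/\plog k$; in particular, we may assume that $k'\geq 3$. Suppose that distinct vertices $u$ and $v$ have degree~$3$ and distance at most~$8$ in $F_q$, and let $i$ be the colour of $v$. Then both lie in the ball $N_v$ of round $i$ and have degree~$3$ in $F_i$, a contradiction.

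Let $A$ be a graph with as few vertices as possible such that $\tw(A)\geq k'$ and $F_q$ contains a subdivision of~$A$. Then $A$ is subcubic. It is $2$-connected, since one of its blocks attains its treewidth. Suppose that $A$ has a vertex of degree~$2$. Delete it and make its two neighbours adjacent, if they are not already. For the resulting graph $A'$ we have $\tw(A)\leq\max\{\tw(A'),2\}$, and $F_q$ contains a subdivision of $A'$. This contradicts the choice of $A$. So $A$ is cubic. Its vertices correspond to vertices of degree~$3$ in $F_q$, and thus its edges correspond to paths of length at least~$9$. \qed
\end{proof}

\noindent
An {\it expansion} of a cubic graph $A$ is obtained by replacing each vertex by a node and each edge by a path of length at least~$4$ between the two nodes, such that every vertex of every node has degree~$3$. We call this path, including its ends, the {\it link} of the edge. We put no upper bound on the lengths of the links.

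\begin{lemma}\label{l-anchor}
Every expansion of a cubic graph of treewidth $k$ has an induced subgraph that is anchored and whose base has treewidth at least $k/\plog k$.
\end{lemma}

\begin{proof}
Let $J$ be an expansion of a cubic graph $A$ of treewidth $k$. By Lemma~\ref{l-spread}, $A$ has a subgraph $A'$ that is a subdivision of a $2$-connected cubic graph $D$ of treewidth at least $k/\plog k$, with every edge of $D$ replaced by a path of at least nine edges. We regard $V(D)$ as a subset of $V(A')$.

Choose an edge $xy$ of $A'$ whose link in $J$ is shortest, and let $\ell\geq 4$ be the length of this link. The edge $xy$ lies on the path $P$ that replaces some edge $pq$ of $D$. We choose the names such that $p,x,y,q$ appear on $P$ in this order, possibly with $p=x$, and the part of $P$ from $y$ to $q$ has at least four edges. Let $A''$ consist of the subdivision of $D-p$ in $A'$ and the part of $P$ from $x$ to $q$. Let $Z_0=\{x,y\}\cup V(D-p)$. Every vertex of $A''$ outside $Z_0$ has degree~$2$ in $A''$.

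For a set $Z$ with $Z_0\subseteq Z\subseteq V(A'')$, let $H(Z)$ be the subgraph of $J$ induced by
\begin{itemize}
\item the links of the edges of $A''$;
\item the nodes of the vertices in $Z$; and
\item for each $z\in Z$ and each edge of $A$ at $z$ that is not in $A''$, the internal vertex of its link next to the node of $z$.
\end{itemize}
As links have length at least~$4$, the vertices of the third kind are distinct and have degree~$1$ in $H(Z)$. At a vertex of $A''$ outside $Z$, two links either share an end or are joined by one edge of a triangle whose third vertex is absent. Hence $H(Z)$ is built from the nodes of $Z$, pendant edges, and one thread for each of the paths into which $Z$ cuts $A''$. A thread that comes from a path with $t$ edges has length at least $t\ell$.

As $D$ is $2$-connected, $D-p$ is connected. So we can order $Z_0$, starting with $x,y,q$, such that every later vertex has an earlier neighbour in $D-p$. With this order, $H(Z_0)$ satisfies A1 and A2, where $T_0$ is the link of $xy$.

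It remains to ensure A3. Suppose that two threads of equal length leave the node of some $z\in Z_0$. Then both come from edges of $D-p$, and thus from paths with at least nine edges. On one of these paths, choose a vertex that divides it into two parts with at least four edges each. Add this vertex to the set, directly after $z$ in the order. One of the two threads that leave the node of $z$ becomes strictly shorter, and exactly one thread leaves the new node. No other thread changes, and A1 and A2 still hold. Doing this for every such $z$ gives a set $Z$ for which $H(Z)$ is anchored. Its base contains a subdivision of $D-p$, so it has treewidth at least $\tw(D)-1$. \qed
\end{proof}

\noindent
The subgraph given by Lemma~\ref{l-spread} is itself an expansion. Applying Lemma~\ref{l-anchor} to it yields the following.

\begin{corollary}\label{c-anchor}
Every graph of treewidth $k$ has an anchored subgraph whose base has treewidth at least $k/\plog k$.
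\end{corollary}

\noindent
We can now prove our main result.

\medskip
\noindent
{\bf Theorem~\ref{t-main} (restated).}
{\it Let ${\cal P}$ and ${\cal G}$ be monotone graph classes. Then $\Sub({\cal P},{\cal G})$ is fixed-parameter tractable if ${\cal P}$ has bounded treewidth or ${\cal G}$ is nowhere dense, and \Wone-hard otherwise.}

\begin{proof}
The tractable cases follow from Theorem~\ref{t-ayz} and~\cite{GKS17}. So assume that ${\cal P}$ has unbounded treewidth and that, for some $r\geq 0$, the class ${\cal G}$ contains $G^{(r)}$ for every graph $G$.

Let ${\cal P}_r=\{H\mid H^{(r)}\in{\cal P}\}$. This class is decidable and monotone. Let $A$ be a planar subcubic graph. By Theorem~\ref{t-th}, ${\cal P}$ contains a subdivision of $A$ in which all paths have length divisible by $r+1$. This is the $r$-subdivision of another subdivision of $A$, which therefore belongs to ${\cal P}_r$. As planar subcubic graphs have unbounded treewidth, so does ${\cal P}_r$. By Corollary~\ref{c-anchor} and Lemma~\ref{l-hard}, $\Sub({\cal P}_r)$ is \Wone-hard for anchored patterns.

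We map such an instance $(H,G)$ to the instance $(H^{(r)},G^{(r)})$ of $\Sub({\cal P},{\cal G})$. If $G$ contains $H$, then $G^{(r)}$ contains $H^{(r)}$. Conversely, let $\psi$ be an embedding of $H^{(r)}$ in $G^{(r)}$. The graph $H$ has a vertex of degree~$3$, and $\psi$ maps it into $V(G)$. Every path of length $r+1$ in $G^{(r)}$ that starts in $V(G)$ is a subdivided edge of~$G$. So if $uv\in E(H)$ and $\psi(u)\in V(G)$, then $\psi(v)\in V(G)$ and $\psi(u)\psi(v)\in E(G)$. As $H$ is connected, $\psi$ restricts to an embedding of $H$ in $G$. \qed
\end{proof}

\section{Application to Hereditary Classes}\label{s-her}

Lemma~\ref{l-anchor} produces induced subgraphs. Together with Lemma~\ref{l-hard}, it gives the following criterion.

\begin{corollary}\label{c-exp}
If a hereditary class ${\cal P}$ contains expansions of cubic graphs of arbitrarily large treewidth, then $\Sub({\cal P})$ is \Wone-hard.
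\end{corollary}

\noindent
Expansions can be obtained from induced minors. The argument is well known (see, for example,~\cite{AAKST21}), and we include it to control the lengths of the links.

\begin{lemma}\label{l-im}
Let $A$ be a cubic graph. If $A^{(5)}$ is an induced minor of $F$, then some expansion of $A$ is an induced subgraph of $F$.
\end{lemma}

\begin{proof}
Let $X_w$, $w\in V(A^{(5)})$, be the branch sets. For each edge $e=uv$ of $A$, consider the union of the branch sets of its five subdividing vertices. In this union, let $Q_e$ be a shortest path from a vertex with a neighbour in $X_u$ to a vertex with a neighbour in $X_v$. Then $Q_e$ is induced and has at least five vertices. Only its first vertex has a neighbour in $X_u$, and only its last vertex has a neighbour in $X_v$. There are no edges between different paths $Q_e$.

For $v\in V(A)$, take the subgraph induced by $X_v$ and, from each of the three paths $Q_e$ at $v$, the two vertices closest to $X_v$. It is connected, and the three second vertices $y_1,y_2,y_3$ have degree~$1$ in it. Let $F_v$ be a minimal connected induced subgraph of it that contains $y_1,y_2,y_3$. In $F_v$, let $P$ be a shortest path from $y_1$ to $y_2$, and let $P'$ be a shortest path from $y_3$ to a vertex $w$ with a neighbour on $P$. By minimality, $P$ and $P'$ cover $F_v$. If $w$ had two non-adjacent neighbours on $P$, then we could delete the vertices between them. So $w$ has one neighbour or two adjacent neighbours on $P$, and these are internal vertices of $P$.

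Hence $F_v$ consists of a node with three paths, which end in $y_1$, $y_2$ and $y_3$. The graphs $F_v$ and the paths $Q_e$ together induce an expansion of $A$, since the link of $e$ contains $Q_e$ and so has length at least~$4$. \qed
\end{proof}

\noindent
Let ${\cal S}$ be the class of graphs in which every component is a path or a subdivision of $K_{1,3}$. We use two known results. The first is usually stated for grids, and every planar graph is an induced minor of a grid.

\begin{theorem}[\cite{AAKST21,FGT11,Ko23}]\label{t-grid}
Let ${\cal P}$ be a class of unbounded treewidth that has bounded maximum degree or excludes a fixed minor. Then every planar graph is an induced minor of some graph in ${\cal P}$.
\end{theorem}

\begin{theorem}[\cite{LR22}]\label{t-lr}
A class of unbounded treewidth that is defined by finitely many forbidden induced subgraphs contains all complete graphs, all complete bipartite graphs, all graphs in ${\cal S}$ or all line graphs of graphs in~${\cal S}$.
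\end{theorem}

\begin{proof}[of Theorem~\ref{t-her}]
In case~(i), Lemma~\ref{l-im} shows that ${\cal P}$ contains an expansion of every planar cubic graph. These graphs have unbounded treewidth, so Corollary~\ref{c-exp} applies. Cases~(ii) and~(iii) reduce to~(i) by Theorem~\ref{t-grid}.

In case~(iv), either ${\cal P}$ contains all complete graphs, and we use the \Wone-hardness of {\sc Clique}, or ${\cal P}$ has bounded maximum degree by Ramsey's Theorem, and we use~(ii).

In case~(v), we apply Theorem~\ref{t-lr}. For complete graphs we use {\sc Clique} again, and for complete bipartite graphs we use~\cite{Li18}. For the other two outcomes, let $r\geq 4$ exceed the number of vertices of every forbidden graph, and let $A$ be any cubic graph. Every subgraph of $A^{(r)}$ with at most $r$ vertices, or with at most $r$ edges, belongs to ${\cal S}$. Hence, if ${\cal P}$ contains ${\cal S}$, then it contains $A^{(r)}$. If ${\cal P}$ contains the line graphs of the graphs in ${\cal S}$, then it contains the line graph of $A^{(r)}$. Both graphs are expansions of $A$, so Corollary~\ref{c-exp} applies. \qed
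\end{proof}

\section{Application to Bounded-Depth Circuits}\label{s-ac}

Let $C_{\rm col}(B)$ be the infimum of all $\alpha$ such that $\Col(B)$ over $[n]$ has bounded-depth circuits of size $O(n^\alpha)$. Here the input has one bit for each statement $(s,t)\in R_{ij}$.

\begin{theorem}[\cite{LRR17}]\label{t-lrr}
$C_{\rm col}(B)=\Omega(\tw(B)/\log\tw(B))$.
\end{theorem}

\begin{proof}[of Theorem~\ref{t-ac}]
For the upper bound, colour-coding gives $C(H)\leq\tw(H)+1$ for every graph $H$~\cite{AYZ95,Am10}.

For the lower bound, Corollary~\ref{c-anchor} gives an anchored subgraph $H$ of $F$ whose base $B$ has treewidth at least $k/\plog k$. Let $I$ be an instance of $\Col(B)$ over $[n]$. The vertex set of $G_I$ depends only on $H$ and~$n$, and has size $O(n^4)$. No edge of $G_n$ joins two hubs. Hence each entry of the adjacency matrix of $G_I$ is a constant or a single bit of $I$. By Lemma~\ref{l-red}, substituting these entries into a circuit that detects $H$ gives a circuit for $\Col(B)$, with no increase in size or depth. Therefore $C(H)\geq C_{\rm col}(B)/4$, and Theorem~\ref{t-lrr} gives $C(H)\geq k/\plog k$. \qed
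\end{proof}

\section{Limitations of our Method}\label{s-lim}

We point out two limitations.

\subsection{Classes without Closure Properties}

We prove hardness for a carefully chosen subgraph of a given pattern, and not for the pattern itself. Our results therefore say nothing about the class that consists only of the grids, or only of the bicliques. They complement those of~\cite{CGL17,Li18} but do not imply them. For the same reason, Theorem~\ref{t-ac} gives no lower bound on $C(F)$ itself.

\subsection{The Remaining Hereditary Classes}

Suppose that a hereditary class contains arbitrarily large bicliques as subgraphs. By Ramsey's Theorem, it contains all complete graphs or all complete bipartite graphs, and so it is hard. By Theorem~\ref{t-her}(i), the hereditary classes that remain exclude both a biclique as a subgraph and a planar graph as an induced minor. Such classes can have unbounded treewidth, as the layered wheels of~\cite{ST21} show. Corollary~\ref{c-exp} does not apply to layered wheels, and we make no claim about the remaining classes.

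\section{Conclusions}\label{s-con}

We showed that, unless $\FPT=\Wone$, bounded treewidth is exactly what makes a monotone class of patterns fixed-parameter tractable. Restricting the hosts to a monotone class helps only if that class is nowhere dense. As in~\cite{JMOPPSV}, the hard instances are subdivisions of subcubic graphs. The anchor allows us to use them without any control over the lengths of the subdivided edges.

The two limitations of Section~\ref{s-lim} lead to the following questions.

\begin{open}
Is $\Sub({\cal P})$ \Wone-hard for every class ${\cal P}$ of subcubic graphs of unbounded treewidth?
\end{open}

\begin{open}
Determine the complexity of $\Sub({\cal P})$ for each hereditary class ${\cal P}$ that excludes a biclique as a subgraph and a planar graph as an induced minor.
\end{open}

\noindent
Finally, the constant $c$ in Theorem~\ref{t-ac} is very large, because Lemma~\ref{l-spread} applies Theorem~\ref{t-cc} many times.

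\begin{open}
Does every graph of treewidth $k$ have a subgraph $H$ with $C(H)=\Omega(k/\log k)$?
\end{open}

\end{document}
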